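\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{setspace,titlesec}
\usepackage{hyperref}

\newtheoremstyle{caps}{\topsep}{\topsep}{\itshape}{}{\normalfont}{:}{0.5em}{}
\theoremstyle{caps}
\newtheorem{theorem}{THEOREM}
\newtheorem{lem}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{axiom}{AXIOM}

\titleformat{\section}{\normalsize\bfseries\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalfont\centering}{\thesubsection.}{0.5em}{\itshape}
\titleformat{name=\section,numberless}{\normalsize\centering\scshape}{}{0em}{}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
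\newcommand{\half}{\mathrm{half}}
\DeclareMathOperator{\co}{co}

\title{A short proof of the characterizations of\\ partially rational preferences under ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
Nakamura and Yanagita showed that, among generalized Bewley preferences, completeness, constant-bound transitivity, and the two axioms together correspond to the disjunction, the conjunction, and the average of a max-of-min and a min-of-max comparison. We prove the three theorems, in both directions, by one short argument. Each axiom is an inequality between two thresholds, and each of the three rules is itself a max-of-min rule for an explicit collection of prior sets. The proof uses no representation theorem and no separation theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A decision maker (DM) who entertains several priors may be unable to rank two prospects, or may rank prospects intransitively. The first failure occurs in the unanimity model of \citet{bewley}, and the second in the justifiable model of \citet{lt}. Generalized Bewley preferences allow both. Here the DM holds a collection of prior sets and weakly prefers $f$ to $g$ when the priors in some set unanimously do so. This is a max-of-min comparison of expected utilities.

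\citet{ny}, henceforth NY, asked what happens when part of rationality is restored. Their answer combines the max-of-min comparison with the min-of-max comparison over the same collection. Completeness corresponds to asking that one of the two be favorable, and a weak form of transitivity to asking that both be favorable. The two axioms together correspond to taking the average.

This paper derives all three characterizations from two elementary lemmas. The first says that each axiom is equivalent to an inequality between the two comparisons. NY prove the necessity of these inequalities by contradiction. We read off both necessity and sufficiency from the thresholds at which a lottery becomes comparable to an act. After that, no axiom has to be checked separately for any of the three rules.

The second lemma says that the three rules define generalized Bewley preferences. This is part of each theorem, although NY do not write out its proof. It can be deduced from general max-of-min representation theorems, which rest on convex duality or nonsmooth analysis. We instead write down the required collections, using the blocker of \citet{ef}. The only outside result that we use is the compactness of the space of prior sets.

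Section \ref{sec:pre} fixes the notation, and Section \ref{sec:main} states the theorems and the two lemmas. Section \ref{sec:disc} compares the argument with the original one and records a by-product. Section \ref{sec:lit} credits earlier work. The Appendix contains the proofs.

\section{Preliminary}
\label{sec:pre}

\subsection{Framework}

The setting is that of NY. The state space $S$ is finite, $X$ is the set of finitely supported lotteries over a set of prizes, and $\F=X^S$ is the set of \textit{acts}. Lotteries are regarded as constant acts, and $\succsim$ denotes a binary relation on $\F$. For $u:X\to\bR$ and $f\in\F$, we write $u(f)=(u(f(s)))_{s\in S}\in\bR^S$. The simplex of priors is $\Delta(S)$, and $\E_p[\varphi]=\sum_s p(s)\varphi(s)$. The vector of ones is $\mathbf 1$.

Let $\K$ be the space of nonempty compact convex subsets of $\Delta(S)$ with the Hausdorff metric. By the Blaschke selection theorem \citep[Section 1.8]{schneider}, $\K$ is compact. A \textit{\textbf{belief collection}} is a nonempty compact subset of $\K$.

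\subsection{The Benchmark Model and Two Axioms}

The \textit{dual} of a function $J:\bR^S\to\bR$ is $J^*(\varphi)=-J(-\varphi)$. Clearly $J^{**}=J$. A belief collection $\bP$ determines the dual pair
\[
I_\bP(\varphi)=\max_{\cP\in\bP}\min_{p\in\cP}\E_p[\varphi],
\qquad
I_\bP^*(\varphi)=\min_{\cP\in\bP}\max_{p\in\cP}\E_p[\varphi].
\]
The outer extrema are attained because the inner ones are Lipschitz in $\cP$. We say that $(u,J)$ \textit{represents} $\succsim$ if $u:X\to\bR$ is nonconstant and affine and, for all $f,g\in\F$,
\[
f\succsim g\iff J(u(f)-u(g))\ge 0 .
\]
A \textit{\textbf{generalized Bewley preference}} is a relation represented by $(u,I_\bP)$ for some $u$ and some belief collection $\bP$. Such a relation need not satisfy either of the following axioms.

\begin{axiom}[Completeness]
Any two acts $f,g$ satisfy $f\succsim g$ or $g\succsim f$.
\end{axiom}

\begin{axiom}[Constant-Bound Transitivity]
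Whenever $x,y\in X$ and $f\in\F$ satisfy $x\succsim f\succsim y$, we have $x\succsim y$.
\end{axiom}

\section{Rationality and Duality}
\label{sec:main}

\subsection{Three Characterizations}

The \textit{disjunctive}, \textit{conjunctive}, and \textit{half-mixture} rules of NY are given by
\[
I_\bP^\vee=\max\{I_\bP,I_\bP^*\},\qquad
I_\bP^\wedge=\min\{I_\bP,I_\bP^*\},\qquad
I_\bP^\half=\tfrac12 I_\bP+\tfrac12 I_\bP^* .
\]
The next three statements are Theorems 2, 3, and 4 of NY.

\begin{theorem}
\label{thm:or}
The complete generalized Bewley preferences are exactly the relations represented by $(u,I_\bP^\vee)$ for some $u$ and some belief collection $\bP$.
\end{theorem}

\begin{theorem}
\label{thm:and}
The generalized Bewley preferences satisfying constant-bound transitivity are exactly the relations represented by $(u,I_\bP^\wedge)$ for some $u$ and some belief collection $\bP$.
\end{theorem}

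\begin{theorem}
\label{thm:half}
The generalized Bewley preferences satisfying both axioms are exactly the relations represented by $(u,I_\bP^\half)$ for some $u$ and some belief collection $\bP$.
\end{theorem}

\subsection{Completeness and Weak Transitivity}

Under a generalized Bewley preference, an act $f$ is weakly better than the lotteries with utility at most $I_\bP(u(f))$, and weakly worse than those with utility at least $I_\bP^*(u(f))$. \textit{Completeness} forbids a gap between these two ranges. \textit{Constant-bound transitivity} forbids an overlap of positive length.

\begin{lem}
\label{lem:axioms}
Let $\bP$ be a belief collection, and let $(u,I_\bP)$ represent $\succsim$. Then (i) completeness holds if and only if $I_\bP\ge I_\bP^*$ on $\bR^S$, and (ii) constant-bound transitivity holds if and only if $I_\bP\le I_\bP^*$ on $\bR^S$.
\end{lem}

This explains the form of the theorems. Taking the maximum of a function and its dual always produces a function that lies above its own dual, and it changes nothing if the original function already did. The minimum and the average do the same for the reverse inequality and for equality.

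\subsection{Disjunction, Conjunction, and Average}

It remains to see that the three operations stay within the max-of-min class. In general this requires a change of collection. For example, if $\bP=\{\cP\}$, then $I_\bP$ gives the unanimity rule on $\cP$, while $I_\bP^\vee$ gives the justifiable rule. Define the \textit{\textbf{blocker}} of $\bP$ by
\[
\bQ=\{\cQ\in\K \mid \cQ\cap\cP\neq\emptyset\text{ for all }\cP\in\bP\}.
\]
The min-of-max comparison favors $f$ over $g$ when each set in $\bP$ contains a prior that favors $f$. In other words, the priors that favor $f$ form a member of $\bQ$. So the min-of-max comparison over $\bP$ is the max-of-min comparison over $\bQ$, and two max-of-min comparisons are easy to combine. Below, $\co$ denotes the convex hull.

\begin{lem}
\label{lem:blocker}
Let $\bP$ be a belief collection. Its blocker $\bQ$ is a belief collection with $I_\bQ=I_\bP^*$. Moreover,
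\begin{align*}
\bP^\vee&=\bP\cup\bQ,\\
\bP^\wedge&=\{\co(\cP\cup\cQ)\mid \cP\in\bP,\ \cQ\in\bQ\},\\
\bP^\half&=\{\tfrac12\cP+\tfrac12\cQ\mid \cP\in\bP,\ \cQ\in\bQ\}
\end{align*}
are belief collections whose max-of-min functions are $I_\bP^\vee$, $I_\bP^\wedge$, and $I_\bP^\half$, respectively.
\end{lem}

\section{Discussion}
\label{sec:disc}

\subsection{Comparison with the Original Proofs}

Our only-if parts pass through the same two inequalities as those of NY. Their proofs start from a violating pair of acts and renormalize it; for \textit{constant-bound transitivity} they also build an auxiliary act and an $\varepsilon$-perturbed lottery. Here each axiom is applied once, to lotteries at the thresholds or at their midpoint. For the if parts, NY carry out four verifications: one for each of the first two rules and two for the third. These are replaced by Lemma \ref{lem:axioms} and the fact that duality exchanges maximum and minimum.

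The if parts also assert that the relation is a generalized Bewley preference. The route suggested by the organization of NY is to check the seven axioms of their benchmark representation theorem (their Theorem 1) and then invoke that theorem.\footnote{That route also needs a continuity axiom different from the Archimedean one printed in NY. Let $|S|=2$ and $\bP=\{\Delta(S)\}$, so that the conjunctive rule is statewise dominance. If $u(f)=(1,0)$, $u(g)=(0,0)$, and $u(h)=(-1,-1)$, then $f$ is strictly preferred to $g$ and $g$ to $h$, but $\alpha f+(1-\alpha)h\not\succsim g$ for every $\alpha\in(0,1)$. The three theorems are unaffected, because NY define generalized Bewley preferences by the representation, as we do.}
Lemma \ref{lem:blocker} removes the need for any such theorem. It also identifies the new collection and shows that $u$ can be kept.

\subsection{Parametric Characterizations}

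NY also describe the two axioms by conditions on $\bP$: the absence of a cutting hyperplane for \textit{completeness} (their Proposition 3), and pairwise intersection for \textit{constant-bound transitivity} (their Proposition 4). With the blocker, the first condition takes the same form as the second.

\begin{proposition}
\label{prp:para}
Let $\bP$ be a belief collection with blocker $\bQ$, and let $(u,I_\bP)$ represent $\succsim$. Then constant-bound transitivity holds if and only if any two members of $\bP$ intersect, and completeness holds if and only if any two members of $\bQ$ intersect.
\end{proposition}

This is the only result in the paper whose proof uses separation. The theorems do not depend on it.

\section{Literature}
\label{sec:lit}

Generalized Bewley preferences go back to \citet{lt}. Theorems \ref{thm:or}--\ref{thm:half}, and the idea of proving them by comparing $I_\bP$ with $I_\bP^*$, are due to NY. The necessity halves of Lemma \ref{lem:axioms} appear inside their proofs, and the case of equality is their Proposition 1. In a companion paper, \citet{nyc} studied $I_\bP^\wedge$ as a utility function for complete and transitive preferences.

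The identity $I_\bQ=I_\bP^*$ is the bottleneck duality of \citet{ef}, transferred from finite sets to compact convex ones, and we claim no novelty for it. The rules for convex hulls and Minkowski averages belong to the standard calculus of support functions \citep[Section 1.7]{schneider}. The contribution of this paper is to observe that these devices, together with the threshold argument, suffice for NY's theorems in full.

General max-of-min representations of monotone, constant-additive, positively homogeneous functions were obtained by \citet{agh} and \citet{cfil}; see also \citet{xia}. The sets $\{q\mid \E_q[\varphi]\ge I_\bP^*(\varphi)\}$ in our proof appear, in dual form, in Section 3.2 of \citet{agh}, whose argument relies on the Hahn--Banach theorem. We can avoid that theorem because our function already comes with a collection of prior sets. \citet{cfil} treat the passage between the max-of-min and min-of-max forms in Appendix S.3 of their supplement, where, to our recollection, half-spaces meeting every prior set play the role of the blocker. They also relate intersections of prior sets to degrees of ambiguity aversion, and Proposition \ref{prp:para} is of the same kind.

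\section*{APPENDIX}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

Throughout, $I$ stands for $I_\bP$.

\subsection{Proof of Lemma \ref{lem:axioms}}

For $a\ge0$ and $b\in\bR$, we have $I(a\varphi+b\mathbf 1)=aI(\varphi)+b$, and likewise for $I^*$. Hence lotteries are ranked by $u$, and for all $f\in\F$ and $x\in X$,
\begin{equation}
\label{eq:thr}
f\succsim x\iff u(x)\le I(u(f)),
\qquad
x\succsim f\iff u(x)\ge I^*(u(f)).
\end{equation}
The set $u(X)$ is a nondegenerate interval. It contains both thresholds in \eqref{eq:thr}, since each is a weighted average of the entries of $u(f)$. Also, every $\varphi\in\bR^S$ equals $a\,u(f)+b\mathbf 1$ for some $f\in\F$, $a>0$, and $b\in\bR$. So an inequality between $I$ and $I^*$ need only be checked at the vectors $u(f)$.

\textit{Part (i).} Assume \textit{completeness}. Given $f$, choose $x$ with $u(x)$ at the midpoint of the two thresholds. By \eqref{eq:thr}, each of $f\succsim x$ and $x\succsim f$ gives $I(u(f))\ge I^*(u(f))$. Conversely, $I\ge I^*$ says that $I(\varphi)+I(-\varphi)\ge0$, so one of these two terms is nonnegative. For $\varphi=u(f)-u(g)$, this means $f\succsim g$ or $g\succsim f$.

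\textit{Part (ii).} Assume \textit{constant-bound transitivity}. Given $f$, choose $x,y$ with $u(x)=I^*(u(f))$ and $u(y)=I(u(f))$. By \eqref{eq:thr}, $x\succsim f\succsim y$. Hence $u(x)\ge u(y)$, which is the required inequality. Conversely, if $I\le I^*$ and $x\succsim f\succsim y$, then $u(x)\ge I^*(u(f))\ge I(u(f))\ge u(y)$, so $x\succsim y$. \qed

\subsection{Proof of Lemma \ref{lem:blocker}}

\textit{The blocker.} The family $\bQ$ contains $\Delta(S)$. It is closed in $\K$, being the common zero set of the continuous functions $\cQ\mapsto\min\{\|p-q\|\mid p\in\cP,\ q\in\cQ\}$ for $\cP\in\bP$. Thus it is a belief collection.

Fix $\varphi$. Any $\cQ\in\bQ$ and $\cP\in\bP$ share a point, so $\min_{q\in\cQ}\E_q[\varphi]\le\max_{p\in\cP}\E_p[\varphi]$. Hence $I_\bQ(\varphi)\le I^*(\varphi)$. On the other hand, the compact convex set
\[
\{q\in\Delta(S)\mid \E_q[\varphi]\ge I^*(\varphi)\}
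\]
contains, for each $\cP\in\bP$, the maximizers of $\E_p[\varphi]$ over $\cP$. It therefore belongs to $\bQ$, which gives $I_\bQ(\varphi)\ge I^*(\varphi)$.

\textit{The three collections.} The union $\bP\cup\bQ$ is compact, and its max-of-min function is $\max\{I,I_\bQ\}=I^\vee$.

The convex sets $\co(\cP\cup\cQ)$ and $\frac12\cP+\frac12\cQ$ consist of the points $\lambda p+(1-\lambda)q$ with $p\in\cP$ and $q\in\cQ$, where $\lambda\in[0,1]$ and $\lambda=\frac12$, respectively. So they lie in $\K$, and they move by at most $\varepsilon$ in the Hausdorff metric when $\cP$ and $\cQ$ do. Thus $\bP^\wedge$ and $\bP^\half$ are continuous images of $\bP\times\bQ$, hence belief collections.

The minimum of a linear function over $\co(\cP\cup\cQ)$ is the smaller of its minima over $\cP$ and $\cQ$. Its minimum over $\frac12\cP+\frac12\cQ$ is their average. Since $\cP$ and $\cQ$ are chosen independently, maximizing over them gives $\min\{I,I_\bQ\}=I^\wedge$ and $\frac12I+\frac12I_\bQ=I^\half$. \qed

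\subsection{Proof of Theorems \ref{thm:or}--\ref{thm:half}}

\textit{From the axioms to the rules.} Let $(u,I)$ represent $\succsim$. By Lemma \ref{lem:axioms}, the axioms of the three theorems give $I\ge I^*$, $I\le I^*$, and $I=I^*$, respectively. Accordingly, $I$ equals $I^\vee$, $I^\wedge$, or $I^\half$, so the same $u$ and $\bP$ give the required representation.

\textit{From the rules to the axioms.} Let $(u,J)$ represent $\succsim$, where $J$ is $I^\vee$, $I^\wedge$, or $I^\half$. By Lemma \ref{lem:blocker}, $J$ is the max-of-min function of a belief collection. So $\succsim$ is a generalized Bewley preference, and Lemma \ref{lem:axioms} applies to $J$. The respective axioms follow from
\[
(I^\vee)^*=I^\wedge\le I^\vee,\qquad
(I^\wedge)^*=I^\vee\ge I^\wedge,\qquad
(I^\half)^*=I^\half,
\]
which hold because $I^{**}=I$ and a change of sign exchanges maximum and minimum. \qed

\subsection{Proof of Proposition \ref{prp:para}}

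The inequality $I_\bP\le I_\bP^*$ says that $\min_{p\in\cP}\E_p[\varphi]\le\max_{p\in\cP'}\E_p[\varphi]$ for all $\cP,\cP'\in\bP$ and all $\varphi$. That is, no two members of $\bP$ are strictly separated by a linear function. For compact convex sets, this is equivalent to pairwise intersection. The same equivalence holds for the belief collection $\bQ$, and by Lemma \ref{lem:blocker} the inequality $I_\bQ\le I_\bQ^*$ reads $I_\bP^*\le I_\bP$. Both claims now follow from Lemma \ref{lem:axioms}. \qed

\end{document}
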